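\documentclass[reqno]{llncs}

\usepackage{times,amsmath,amssymb,enumerate}

\newcommand{\Ack}{\mathsf{Ackermann}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Count}{\mathsf{Count}}
\newcommand{\dup}{\mathsf{dup}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Undecidability of Equivalence for Pebble Tree Transducers and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Equivalence of deterministic pebble tree transducers is shown to be undecidable. This holds already for total transducers with one pebble and monadic input. The proof is phrased in terms of polynomials: a pair of output trees is made to evaluate a product of binomials, so that the two trees are equal exactly when a factor vanishes. The method has two further applications: (i) Equivalence is undecidable for compositions of two deterministic macro tree transducers, and it is Ackermann-hard for single macro tree transducers, even with one parameter. (ii) Equivalence of copyful streaming string transducers is Ackermann-complete if outputs are compared in the free group of rank two or in $\Z \wr \Z$.
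\end{abstract}

\section{Introduction}

The \emph{equivalence problem} for a class of transducers asks whether two given transducers compute the same translation. For nondeterministic transducers it is undecidable already on strings \cite{Gri68}. For deterministic tree transducers, on the other hand, there is a long series of positive results; see \cite{Man15} for a survey. Equivalence is decidable for top-down tree transducers \cite{Esi80} and for MSO-definable tree translations \cite{EM06}. Seidl, Maneth and Kemper \cite{SMK18} proved decidability for top-down tree-to-string transducers, and thereby for macro tree transducers with monadic output. For general deterministic macro tree transducers \cite{EV85} the question goes back to Engelfriet \cite{Eng80} and is unresolved.

Two other standard models are \emph{pebble tree transducers}, which Milo, Suciu and Vianu \cite{MSV03} introduced as a model of XML transformations, and \emph{compositions} of macro tree transducers. Every pebble tree transducer can be turned into such a composition \cite{EM03}. Type checking is decidable for both models, and so is equivalence for deterministic compositions of linear size increase, since these are MSO-definable \cite{EIM21}. To our knowledge, it was open for both deterministic models whether equivalence is decidable without a restriction on growth.

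In this paper we answer both questions in the negative. Our main result is that equivalence is undecidable for deterministic tree transducers with a single pebble. The proof has a parallel in the work of K\"onig and Lohrey \cite{KL15} on compressed strings. Following Berman et al.~\cite{BKLPR02}, they encode a string by a polynomial. They observe that a concatenation then costs one addition and one multiplication with a big power $x^N$, so that equality of compressed strings becomes an identity test for a \emph{powerful skew circuit}. They also simulate such circuits by compressed words over the wreath product $\Z \wr \Z$, using inverses in the group. We analyse our construction with the same encoding, and we show that for products one can do without inverses. We build two trees whose polynomials differ by a product with factors $x^{L2^i} - x^{L2^j}$. Hence the trees are different if and only if \emph{all} of an unbounded number of tests $i \neq j$ succeed. A transducer that sees only one of the two trees can produce it without ever comparing $i$ and $j$.

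Simulating counters by a product that vanishes after an illegal step is not new. Benedikt, Duff, Sharad and Worrell \cite{BDSW17} did this to prove that zeroness of polynomial automata is Ackermann-hard. Boiret, Pi\'orkowski and Schmude \cite{BPS18} used such products to prove undecidability for polynomial automata with substitution. In both models multiplication is a built-in operation. Our contribution is to obtain the same effect from plain equality of trees, within the resources of one pebble or one parameter.

The first application concerns macro tree transducers. We show that equivalence is undecidable for compositions of two of them, even if the first one only duplicates its input. For single macro tree transducers we do not settle decidability, but we prove that there is no primitive recursive algorithm. The best earlier lower bound that we know of is $\mathsf{EXPTIME}$-hardness, which is inherited from partial top-down transducers \cite{Man15}.

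The second application concerns transducers whose outputs are compared in a group. For free groups, equivalence is decidable \cite{SMK18}. We determine the complexity for string inputs: it is Ackermann-complete, and the same is true for $\Z \wr \Z$.

\section{Background from computability and complexity theory}

The class $\Ack$ consists of the problems that can be solved in time $A(p(n))$, where $A$ is the Ackermann function and $p$ is primitive recursive; see \cite{Sch16}. It is closed under complement. Hardness refers to primitive recursive many-one reductions. An $\Ack$-hard problem is not primitive recursive.

A \emph{counter machine} $\cC$ has a finite set $S$ of states, an initial state $s_0$, a final state $s_f$, counters $1, \ldots, k$, and a finite set $\Gamma$ of instructions $(s, \mathit{op}, s')$. Here $s, s' \in S$, and $\mathit{op}$ is $\inc_c$, $\dec_c$ or $\zero_c$ for a counter $c$. We view instructions as edges of a graph on $S$. A word $w \in \Gamma^*$ is a \emph{reset run} if it is a path from $s_0$ to $s_f$ and can be executed from the all-zero valuation as follows:
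\begin{itemize}
\item $\inc_c$ adds one to $c$,
\item $\dec_c$ requires $c > 0$ and subtracts one from $c$,
\item $\zero_c$ sets $c$ to $0$.
\end{itemize}
A reset run is \emph{exact} if every $\zero_c$ is executed when $c$ is already $0$, and all counters are $0$ at the end. In an exact run, $\zero_c$ is therefore an ordinary zero test.

\begin{theorem}[\cite{Min67,Sch10}] \label{thm-counter}
\begin{enumerate}[(i)]
\item It is undecidable whether a given counter machine has an exact run.
\item It is $\Ack$-hard to decide whether a given counter machine has a reset run.
\end{enumerate}
\end{theorem}
Point (i) is the halting problem for Minsky machines. Point (ii) is Schnoebelen's lower bound for coverability in reset Petri nets, in its control-state form.

\section{Polynomials and trees}

As in \cite{BKLPR02,KL15}, we associate with a word $u = u_0 \cdots u_{m-1} \in \{0,1\}^*$ the polynomial
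$$
f_u(x) = \sum_{k=0}^{m-1} u_k x^k \in \Z[x].
$$
Then $f_{uv} = f_u + x^{|u|} f_v$, and two words of the same length are equal if and only if their polynomials are. For words $\alpha, U, V \in \{0,1\}^*$ let $\alpha[U,V]$ be obtained from $\alpha$ by replacing every $0$ by $U$ and every $1$ by $V$.

\begin{lemma} \label{lemma-product}
If $|\alpha| = |\beta|$ and $|U| = |V| = L$, then
$$
f_{\beta[U,V]}(x) - f_{\alpha[U,V]}(x) = \big(f_V(x) - f_U(x)\big) \cdot \big(f_\beta(x^L) - f_\alpha(x^L)\big).
$$
\end{lemma}

\begin{proof}
Let $m = |\alpha|$. Block number $k$ of $\alpha[U,V]$ starts at position $kL$ and has the polynomial $f_U + \alpha_k (f_V - f_U)$. Hence
$$
f_{\alpha[U,V]}(x) = f_U(x) \sum_{k=0}^{m-1} x^{kL} + \big(f_V(x) - f_U(x)\big) f_\alpha(x^L).
$$
The same formula holds for $\beta$, with the same first summand.
\qed
\end{proof}
We apply the lemma to the following words of length $2^{i+j+1}$, where $i, j \geq 0$:
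$$
\rho_{i,j} = \big(0^{2^j} 1^{2^j}\big)^{2^i}.
$$
Position $k$ of $\rho_{i,j}$ carries a $1$ if and only if bit number $j$ of $k$ is $1$. Thus the polynomial of $\rho_{i,j}$ is $x^{2^j} \prod_{l \neq j} (1 + x^{2^l})$, where $l$ ranges over $\{0, \ldots, i+j\}$. With the same range for $l$ we get
\begin{equation} \label{eq-delta}
\delta_{i,j}(x) := f_{\rho_{j,i}}(x) - f_{\rho_{i,j}}(x) = \big(x^{2^i} - x^{2^j}\big) \prod_{l \notin \{i,j\}} \big(1 + x^{2^l}\big).
\end{equation}
In particular, $\delta_{i,j} = 0$ if and only if $i = j$.

We consider trees over a binary symbol $g$ and two constants $0$ and $1$. Such a tree is \emph{perfect} if all its leaves have the same depth. We identify a perfect tree of height $h$ with the word of length $2^h$ formed by its leaves. For perfect trees $U, V$ of the same height, $g(U,V)$ is the word $UV$. For any tree $U$ let
$$
U^{(0)} = U, \qquad U^{(i+1)} = g(U^{(i)}, U^{(i)}).
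$$
If $U$ is perfect, then $U^{(i)}$ is the word $U^{2^i}$.

A \emph{test} is a pair $(i,j) \in \mathbb{N}^2$. It \emph{succeeds} if $i \neq j$. For a finite sequence $\sigma$ of tests we define trees $P_\sigma$ and $Q_\sigma$. For the empty sequence let $P_\varepsilon = 0$ and $Q_\varepsilon = 1$. If $\sigma'$ is $\sigma$ followed by $(i,j)$, let
\begin{equation} \label{eq-PQ}
P_{\sigma'} = g\big(P_\sigma^{(j)}, Q_\sigma^{(j)}\big)^{(i)}, \qquad
Q_{\sigma'} = g\big(P_\sigma^{(i)}, Q_\sigma^{(i)}\big)^{(j)}.
\end{equation}
For instance, the single test $(0,1)$ yields $0011$ and $0101$, whereas the single test $(1,1)$ yields $00110011$ twice.

\begin{lemma} \label{lemma-tests}
We have $P_\sigma \neq Q_\sigma$ if and only if all tests in $\sigma$ succeed.
\end{lemma}

\begin{proof}
By induction, $P_\sigma$ and $Q_\sigma$ are perfect and have the same height. As words, the trees in (\ref{eq-PQ}) are
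$$
P_{\sigma'} = \rho_{i,j}[P_\sigma, Q_\sigma], \qquad Q_{\sigma'} = \rho_{j,i}[P_\sigma, Q_\sigma].
$$
Let $\sigma = (i_1,j_1) \cdots (i_m,j_m)$, and let $L_k \geq 1$ be the common length of the two words before the $k^{\text{th}}$ test. Since $f_1 - f_0 = 1$, Lemma~\ref{lemma-product} gives
\begin{equation} \label{eq-skew}
f_{Q_\sigma}(x) - f_{P_\sigma}(x) = \prod_{k=1}^m \delta_{i_k,j_k}(x^{L_k}).
\end{equation}
The ring $\Z[x]$ has no zero divisors. So the product is nonzero if and only if $i_k \neq j_k$ for all $k$.
\qed
\end{proof}
By (\ref{eq-delta}), the right-hand side of (\ref{eq-skew}) is a product of binomials with big exponents. In the terminology of \cite{KL15}, it is a powerful branching program that consists of a single path.

\section{Equivalence of pebble tree transducers}

We only need monadic input trees. A word $w = \gamma_1 \cdots \gamma_n \in \Gamma^*$ is identified with the tree $\gamma_n(\cdots \gamma_1(e) \cdots)$, where $e$ is a constant. Its nodes are $0, \ldots, n$. Node $0$ is the leaf, node $n$ is the root, and node $p \geq 1$ is labelled with $\gamma_p$.

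A deterministic \emph{one-pebble tree transducer} \cite{EM03} has a finite set of states, a reading head, and a pebble. It starts in its initial state at the root, with the pebble not placed. Its next step is determined by the state, the label of the current node, whether this node is the root, and whether it carries the pebble. There are two kinds of steps:
\begin{itemize}
\item A \emph{move} changes the state and does one of the following: stay, go up, go down, drop the pebble on the current node (if it is not placed), or lift it from the current node.
\item An \emph{output step} $h(q_1, \ldots, q_k)$, for an output symbol $h$ of rank $k$, creates a node labelled with $h$. Its $l^{\text{th}}$ subtree is the output of the computation that continues in state $q_l$, with the head and the pebble unchanged.
\end{itemize}
The transducer is \emph{total} if it produces a finite tree for every input. In \cite{MSV03} the head is counted as a pebble, so there our transducers have two pebbles. Our main result is:

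\begin{theorem} \label{thm-main}
Equivalence of deterministic one-pebble tree transducers is undecidable. This holds even for total transducers with monadic input that differ only in their initial state.
\end{theorem}
Besides Lemma~\ref{lemma-tests}, the proof needs a way to express exact runs by tests alone. We start with this part.

A \emph{disequality automaton} $\cA$ has a finite set $S$ of states, states $s_0, s_f \in S$, a finite set $R$ of registers, and a finite set $\Theta$ of transitions. A transition has a source state and a target state. It \emph{keeps}, \emph{increments} or \emph{resets} each register. In addition, it may have a \emph{guard} $(r,r') \in R^2$. For an arbitrary word $v = \theta_1 \cdots \theta_m \in \Theta^*$ we use the following notation.
\begin{itemize}
\item The value $r(v)$ of a register $r$ is the number of transitions in $v$ that increment $r$ and are not followed, anywhere later in $v$, by a reset of $r$.
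\item If $\theta_p$ has the guard $(r,r')$, then position $p$ contributes the test
$$
\big(r(\theta_1 \cdots \theta_{p-1}),\ r'(\theta_1 \cdots \theta_{p-1})\big).
$$
Let $\sigma(v)$ be the sequence of these tests, in the order of the positions.
\item We write $P(v) = P_{\sigma(v)}$ and $Q(v) = Q_{\sigma(v)}$.
\end{itemize}
The automaton \emph{accepts} $v$ if $v$ is a path from $s_0$ to $s_f$ and all tests in $\sigma(v)$ succeed.

For an alphabet $\Gamma$ let $\overline{\Gamma} = \{\overline{\gamma} \mid \gamma \in \Gamma\}$ be a disjoint copy. For $w \in \Gamma^*$ let $\overline{w}$ be the letter-by-letter copy of $w$.

\begin{lemma} \label{lemma-automata}
\begin{enumerate}[(i)]
\item It is $\Ack$-hard to decide whether a disequality automaton accepts some word.
\item Given a disequality automaton with $\Theta = \Gamma \cup \overline{\Gamma}$, it is undecidable whether it accepts a word $\overline{w} w$ with $w \in \Gamma^*$.
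\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cC$ be a counter machine with instruction set $\Gamma$.

\medskip
\noindent
(i) The automaton has the states of $\cC$, the transition set $\Gamma$, and two registers $i_c, d_c$ for every counter $c$. The transitions act as follows, and registers that are not mentioned are kept:
\begin{itemize}
\item $\inc_c$ has no guard and increments $i_c$.
\item $\dec_c$ has the guard $(i_c, d_c)$ and increments $d_c$.
\item $\zero_c$ has no guard and resets $i_c$ and $d_c$.
\end{itemize}
Consider a prefix of a word $w$ on which all tests succeed. By induction on its length, $\cC$ can execute the counter operations of this prefix, and afterwards counter $c$ has the value $i_c - d_c \geq 0$. The test of a subsequent $\dec_c$ therefore succeeds if and only if $c$ is positive. So the automaton accepts exactly the reset runs of $\cC$, and Theorem~\ref{thm-counter}(ii) applies.

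\medskip
\noindent
(ii) We extend the automaton from (i) by two registers $I$ and $D$.
\begin{itemize}
\item For every $\gamma \in \Gamma$ we add an unguarded loop $\overline{\gamma}$ at $s_0$. It increments $D$ if $\gamma$ is a decrement instruction, and it changes nothing else.
\item Every increment instruction in $\Gamma$ receives the guard $(I,D)$, and it also increments $I$.
\end{itemize}
Let $w \in \Gamma^*$ contain $n_+$ increment instructions and $n_-$ decrement instructions. After $\overline{w}$, register $D$ has the value $n_-$ and all other registers are $0$. Moreover, $D$ does not change while $w$ is read. So the new tests of $\overline{w} w$ are
$$
(0, n_-),\ (1, n_-),\ \ldots,\ (n_+ - 1, n_-).
$$
They all succeed if and only if $n_- \geq n_+$. The other tests are those from (i). Hence $\overline{w} w$ is accepted if and only if $w$ is a reset run with $n_- \geq n_+$.

In a reset run, $n_+ - n_-$ is the sum of the final counter values and of all values erased by $\zero$-instructions. These numbers are nonnegative. Thus $n_- \geq n_+$ holds if and only if all of them are $0$, that is, if and only if the run is exact. Now Theorem~\ref{thm-counter}(i) applies.
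\qed
\end{proof}
Detecting unfaithful resets by one global count, as in the last paragraph, is a standard device for reset Petri nets; see \cite{AK77,Sch10}.

\medskip
\noindent
{\em Proof of Theorem~\ref{thm-main}.}
Let $\cA$ be a disequality automaton with $\Theta = \Gamma \cup \overline{\Gamma}$. We construct total one-pebble transducers $M_0$ and $M_1$ with the following behaviour on an input $w \in \Gamma^*$ of length $n$. Let $v = \overline{w} w = \theta_1 \cdots \theta_{2n}$.
\begin{itemize}
\item If $v$ is not a path from $s_0$ to $s_f$, then both transducers output the leaf $0$.
\item Otherwise $M_0$ outputs $P(v)$ and $M_1$ outputs $Q(v)$.
\end{itemize}
By Lemma~\ref{lemma-tests}, the two outputs differ if and only if $\cA$ accepts $v$. So the theorem follows from Lemma~\ref{lemma-automata}(ii). We describe the transducers in three steps. All variables except for positions range over finite sets and are stored in the state.

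\medskip
\noindent
{\em Step 1: walking on $v$.}
A position $p \in \{1, \ldots, 2n\}$ of $v$ is represented by a node of the input and a bit that selects one of the two copies of $w$. Position $0$ is represented by the leaf. The transition $\theta_p$ is determined by the label of the node and the bit.

To pass from $p$ to $p-1$, the head goes down. If it then stands on the leaf and the bit selects the second copy, the head climbs to the root and the bit is switched. To \emph{mark} a position, the transducer drops the pebble and saves the bit. To \emph{return to the mark}, it descends to the leaf, climbs until it finds the pebble, and restores the bit.

\medskip
\noindent
{\em Step 2: reading a register.}
Suppose that position $p$ is marked and the head is there. For a register $r$, the subroutine $\Count(r)$ visits the positions $q = p-1, p-2, \ldots$ in this order. It stops when $q = 0$ or $\theta_q$ resets $r$. Whenever $\theta_q$ increments $r$, it performs an output step with the symbol $g$ and the same state for both subtrees. After stopping, it returns to the mark.

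On every branch there are exactly $k = r(\theta_1 \cdots \theta_{p-1})$ output steps, and all branches end in the same configuration. Hence, if the computation after $\Count(r)$ produces the tree $U$, then $\Count(r)$ together with this computation produces $U^{(k)}$.

\medskip
\noindent
{\em Step 3: producing the trees.}
The procedure $\Out(z,p)$, where $z \in \{0,1\}$, starts at position $p$ with the pebble not placed. If $p = 0$, it outputs the leaf $z$. If $p > 0$ and $\theta_p$ has no guard, it continues with $\Out(z,p-1)$. If $\theta_p$ has the guard $(r,r')$, it does the following.
\begin{enumerate}
\item Mark $p$. Let $(r_1,r_2) = (r,r')$ if $z = 0$, and $(r_1,r_2) = (r',r)$ if $z = 1$.
\item Run $\Count(r_1)$.
\item Perform an output step with the symbol $g$. Set $z' = 0$ in the left subtree and $z' = 1$ in the right subtree.
\item Run $\Count(r_2)$.
\item Lift the pebble and continue with $\Out(z',p-1)$.
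\end{enumerate}
We claim that $\Out(0,p)$ produces $P(\theta_1 \cdots \theta_p)$ and $\Out(1,p)$ produces $Q(\theta_1 \cdots \theta_p)$. This is clear for $p = 0$, and the induction step is clear if $\theta_p$ has no guard. Otherwise let $(i,j)$ be the test at position $p$, and let $P$ and $Q$ be the trees for $p-1$. By Step 2, $\Out(0,p)$ produces $g(P^{(j)}, Q^{(j)})^{(i)}$ and $\Out(1,p)$ produces $g(P^{(i)}, Q^{(i)})^{(j)}$. These are the trees in (\ref{eq-PQ}), which proves the claim.

Finally, $M_z$ first checks whether $v$ is a path from $s_0$ to $s_f$, using two sweeps from the leaf to the root. If it is not, $M_z$ outputs $0$. If it is, $M_z$ runs $\Out(z,2n)$. Both transducers are total, and they differ only in the value of $z$ in the initial state.
\qed

\medskip
\noindent
A pebble tree transducer without pebbles is called a \emph{tree-walking transducer}; this model is closely related to attribute grammars. Engelfriet and Maneth \cite{EM03} showed how to construct, from a deterministic transducer with $k$ pebbles, $k+1$ deterministic tree-walking transducers whose composition computes the same translation. For $k=1$ we obtain:

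\begin{corollary}
Equivalence is undecidable for compositions of two deterministic tree-walking transducers.
\end{corollary}

\section{Macro tree transducers}

We recall total deterministic \emph{macro tree transducers} \cite{EV85}, again only for monadic input. Every state $q$ has a number $m \geq 0$ of parameters, and the initial state has none. For every state $q$ and every input letter $\gamma$ there is exactly one rule of each of the forms
$$
q(e, y_1, \ldots, y_m) \to \zeta, \qquad q(\gamma(x), y_1, \ldots, y_m) \to \zeta'.
$$
The term $\zeta$ is built from output symbols and the parameters $y_1, \ldots, y_m$. The term $\zeta'$ may in addition contain nested calls $q'(x, \zeta_1, \ldots, \zeta_{m'})$.

For a word $w$, the state $q$ defines a term $q[w]$ over the output symbols and its parameters. We have $q[\varepsilon] = \zeta$. The term $q[w\gamma]$ is obtained from $\zeta'$ by replacing, innermost first, every call $q'(x, \zeta_1, \ldots, \zeta_{m'})$ by $q'[w]$ with $\zeta_l$ substituted for $y_l$. The output on $w$ is $q_0[w]$, where $q_0$ is the initial state.

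\begin{lemma} \label{lemma-mtt}
From a disequality automaton $\cA$ one can compute in polynomial time total deterministic macro tree transducers $N_0$ and $N_1$, with at most one parameter per state, such that for all $v \in \Theta^*$:
$$
N_0(v) \neq N_1(v) \quad \Longleftrightarrow \quad \cA \text{ accepts } v.
$$
\end{lemma}

\begin{proof}
Both transducers have the same rules. For every register $r$ there is a state $C_r$ with one parameter. Its rules are $C_r(e,y) \to y$ and
$$
C_r(\theta(x), y) \to
\begin{cases}
C_r(x, y) & \text{ if $\theta$ keeps $r$,} \\
C_r(x, g(y,y)) & \text{ if $\theta$ increments $r$,} \\
y & \text{ if $\theta$ resets $r$.}
\end{cases}
$$
Induction on $v$ shows that $C_r[v] = y^{(r(v))}$.

For every state $s$ of $\cA$ there are states $p_s$ and $q_s$ without parameters. We set $p_s(e) \to 0$ for all $s$, $q_{s_0}(e) \to 1$, and $q_s(e) \to 0$ for $s \neq s_0$. The rules for a transition $\theta$ are as follows.
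\begin{itemize}
\item If the target of $\theta$ is not $s$, then $p_s(\theta(x)) \to 0$ and $q_s(\theta(x)) \to 0$.
\item If $\theta$ leads from $s'$ to $s$ and has no guard, then $p_s(\theta(x)) \to p_{s'}(x)$ and $q_s(\theta(x)) \to q_{s'}(x)$.
\item If $\theta$ leads from $s'$ to $s$ and has the guard $(r,r')$, then
\begin{align*}
p_s(\theta(x)) &\to C_r\Big(x,\ g\big(C_{r'}(x, p_{s'}(x)),\ C_{r'}(x, q_{s'}(x))\big)\Big), \\
q_s(\theta(x)) &\to C_{r'}\Big(x,\ g\big(C_{r}(x, p_{s'}(x)),\ C_{r}(x, q_{s'}(x))\big)\Big).
\end{align*}
\end{itemize}
We prove the following two statements by induction on $v$.
\begin{enumerate}[(a)]
\item If $v$ is a path from $s_0$ to $s$, then $p_s[v] = P(v)$ and $q_s[v] = Q(v)$.
\item Otherwise $p_s[v] = q_s[v]$.
\end{enumerate}
Both hold for $v = \varepsilon$. Let $v = v'\theta$. In case (a), $v'$ is a path from $s_0$ to the source $s'$ of $\theta$. The claim follows by induction, since the rules for a guarded transition are the equations (\ref{eq-PQ}).

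In case (b), if the target of $\theta$ is not $s$, then both trees are $0$. If it is $s$, then $v'$ is not a path from $s_0$ to $s'$. By induction, $p_{s'}[v']$ and $q_{s'}[v']$ are the same tree $U$. Hence $p_s[v]$ and $q_s[v]$ are both $U$ if $\theta$ has no guard, and both $U^{(i+j+1)}$ if $\theta$ contributes the test $(i,j)$.

Let $p_{s_f}$ and $q_{s_f}$ be the initial states of $N_0$ and $N_1$, respectively. The lemma follows from (a), (b) and Lemma~\ref{lemma-tests}.
\qed
\end{proof}
Together with Lemma~\ref{lemma-automata}(i) this yields:

\begin{theorem} \label{thm-mtt}
Equivalence of total deterministic macro tree transducers is $\Ack$-hard, even for monadic input and at most one parameter per state.
\end{theorem}
The number of parameters cannot be reduced: without parameters one obtains top-down tree transducers, for which equivalence has elementary complexity \cite{Man15}.

\begin{theorem} \label{thm-composition}
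Equivalence is undecidable for compositions of two total deterministic macro tree transducers. This holds even if all states have at most one parameter and, in both compositions, the transducer that is applied first computes $\dup(w) = \overline{w} w$.
\end{theorem}

\begin{proof}
The function $\dup$ is computed by the following rules, where $\gamma$ ranges over $\Gamma$ and $d$ is the initial state:
\begin{align*}
b(e) &\to e, & b(\gamma(x)) &\to \overline{\gamma}(b(x)), \\
c(e,y) &\to y, & c(\gamma(x), y) &\to \gamma(c(x,y)), \\
d(e) &\to e, & d(\gamma(x)) &\to \gamma\big(c(x, \overline{\gamma}(b(x)))\big).
\end{align*}
Indeed, $b[w]$ is the tree $\overline{w}$, and $c[w]$ is the tree $w$ with $y$ in place of its leaf. So $d[w\gamma]$ is the tree $\overline{w}\,\overline{\gamma}\, w \gamma$.

Let $\cA$ be as in Lemma~\ref{lemma-automata}(ii), and take $N_0$ and $N_1$ from Lemma~\ref{lemma-mtt}. Then $N_0(\dup(w)) = N_1(\dup(w))$ holds for all $w \in \Gamma^*$ if and only if $\cA$ accepts no word $\overline{w} w$.
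\qed
\end{proof}

\section{Transducers over wreath products and free groups}

In a group with suitable elements, a factor $x^i - x^j$ can be produced by two conjugations. Then no parameter is needed.

A (copyful) \emph{streaming string transducer}, briefly SST, is a complete deterministic finite automaton with finitely many string registers and given initial contents; see \cite{FR21}. On every transition, all registers are simultaneously replaced by given words over the registers and the output letters. For every state, a further word of this kind defines the output for the inputs that end there.

Let $G$ be a group generated by $a$ and $t$. Two SSTs with output alphabet $\{a, a^{-1}, t, t^{-1}\}$ are \emph{equivalent over $G$} if for every input their outputs represent the same element of $G$. We consider the free group $F(a,t)$ and the wreath product $\Z \wr \Z$. The latter is the matrix group over $\Z[x,x^{-1}]$ generated by
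$$
a = \begin{pmatrix} x & 0 \\ 0 & 1 \end{pmatrix} \quad \text{and} \quad t = \langle 1 \rangle, \qquad \text{where } \langle f \rangle = \begin{pmatrix} 1 & f \\ 0 & 1 \end{pmatrix}.
$$
We have $\langle f \rangle \langle f' \rangle = \langle f + f' \rangle$ and $a^i \langle f \rangle a^{-i} = \langle x^i f \rangle$. These are the identities by which \cite{KL15} simulates powerful skew circuits in $\Z \wr \Z$.

A \emph{polynomial automaton} consists of an initial vector in $\mathbb{Q}^n$, a polynomial map $\mathbb{Q}^n \to \mathbb{Q}^n$ for every input letter, and an output polynomial. All polynomials have rational coefficients. We need the following upper bound.

\begin{theorem}[\cite{BDSW17}] \label{thm-bdsw}
The question whether a polynomial automaton outputs $0$ on all words belongs to $\Ack$.
\end{theorem}

\begin{theorem} \label{thm-groups}
For $G = F(a,t)$ and for $G = \Z \wr \Z$, equivalence of SSTs over $G$ is $\Ack$-complete.
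\end{theorem}

\begin{proof}
For the lower bound let $\cA$ be a disequality automaton. We construct an SST with input alphabet $\Theta$. Its finite control checks whether the input is a path from $s_0$ to $s_f$. For every register $r$ of $\cA$ it has two registers $A_r$ and $A'_r$. After reading $v$ they contain $a^{r(v)}$ and $a^{-r(v)}$, which is achieved by keeping them, appending a letter, or emptying them. Two further registers $Z$ and $Z'$ initially contain $t$ and $t^{-1}$. They are changed only by guarded transitions. For the guard $(r,r')$ we set
$$
Z := A_r Z A'_r \, A_{r'} Z' A'_{r'}, \qquad Z' := A_{r'} Z A'_{r'} \, A_r Z' A'_r,
$$
where the right-hand sides refer to the old contents. Thus $Z' = Z^{-1}$ always holds in $F(a,t)$. The output is $Z$ if the input is a path from $s_0$ to $s_f$, and it is empty otherwise.

Let $\sigma(v) = (i_1,j_1) \cdots (i_m,j_m)$. If $i_k = j_k$ for some $k$, then $Z = 1$ holds in $F(a,t)$ after the $k^{\text{th}}$ test and from then on. Hence it also holds in $\Z \wr \Z$. On the other hand, the final content of $Z$ evaluates in $\Z \wr \Z$ to
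$$
\Big\langle \prod_{k=1}^m \big(x^{i_k} - x^{j_k}\big) \Big\rangle .
$$
If all tests succeed, this element is nontrivial, and then $Z \neq 1$ holds in $F(a,t)$ as well. So, over either group, our SST is equivalent to the SST with constant empty output if and only if $\cA$ accepts no word. Lemma~\ref{lemma-automata}(i) gives the lower bound.

For the upper bound we first let $G = F(a,t)$ and fix an embedding of $G$ into $\mathsf{SL}_2(\Z)$. A polynomial automaton simulates the two given SSTs in parallel. It stores the four matrix entries of every register and a $0/1$-indicator for every state. Each update is a sum over the states, in which the indicator of a state is multiplied with a polynomial in the stored values. The output is the sum of the squares of the entries of the difference of the two output matrices. It vanishes on all words if and only if the SSTs are equivalent over $G$. So Theorem~\ref{thm-bdsw} applies.

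For $G = \Z \wr \Z$ we use the above matrices and also store values for $x$ and $x^{-1}$, initially $1$. A new input letter doubles the value of $x$, halves the value of $x^{-1}$, and restarts both SSTs with their initial matrices evaluated at the new value. The automaton then outputs $0$ on all words if and only if, for every input of the SSTs, the two output matrices agree at $x = 2^k$ for all $k \geq 0$. A Laurent polynomial with infinitely many roots is zero. Hence this is the same as equivalence over $\Z \wr \Z$.
\qed
\end{proof}

\section{Open problems}

Decidability of equivalence remains open for single deterministic macro tree transducers, and also for tree-walking transducers. Our undecidability proofs use a second pass over the input to compare the numbers of increments and decrements, and we do not see how a single macro tree transducer could perform this comparison. By Theorem~\ref{thm-mtt}, an algorithm for macro tree transducers cannot be primitive recursive.

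Our outputs have exponential size, since every test at least doubles the number of leaves. The proof therefore does not apply to pebble transducers with string output, which compute the polyregular functions; see \cite{Boj22} for their equivalence problem. Finally, the lower bound in Theorem~\ref{thm-groups} uses inverses. We do not know whether it holds for SSTs whose outputs are compared as strings.

\end{document}
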